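# Cooperation over a Flexible Backhaul: Wyner's Symmetric Network and Longer Interference Ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Base-stations that share messages over a backhaul can cancel one another's interference, but each shared message adds to the backhaul load. In a linear cellular network where every transmitter disturbs $L$ other receivers, the optimal tradeoff between degrees of freedom (DoF) and average load is known for $L=1$. For $L\ge2$, zero-forcing schemes have been proposed, but a matching information-theoretic converse has been missing. In this paper we determine the tradeoff for Wyner's symmetric network ($L=2$) at every load. With $B$ transmitters per message on average, the DoF per user equal $2B/(2B+1)$ when $2B$ is an integer, and are linear in between. For every other $L$ we determine the exact tradeoff at all sufficiently large loads. We also show that if no message may use more than $M$ transmitters, the optimal loss per user is $(1+o(1))L/(2M)$. The converses allow arbitrary message assignments and arbitrary coding. They adapt a method of Ntranos, Maddah-Ali and Caire, which replaces a discrete optimization over a large network by a linear program (LP) over the frequencies of local configurations.

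## I. Introduction

Without cooperation, a user that interferes with its neighbors can in general hope for half of the interference-free DoF, which interference alignment delivers [3], [4]. Coordinated multi-point (CoMP) transmission can do better by making each message available at several base-stations. The cost is paid on the backhaul, and the designer must decide which transmitters receive which messages.

This question has been studied mostly in the linear networks that originate with Wyner [2]. Lapidoth et al. [5], [6] obtained DoF results when each transmitter knows a fixed window of neighboring messages. El Gamal, Annapureddy and Veeravalli [8] made the assignment a design variable, with at most $M$ transmitters per message. They achieved $2M/(2M+L)$ DoF per user by zero-forcing and proved this optimal for $L=1$. For $L\ge2$ and $M\ge2$, they proved optimality only among interference avoidance schemes. El Gamal and Veeravalli [9], and later Bande, El Gamal and Veeravalli [10], constrained the *average* number $B$ of transmitters per message. They showed that $(4B-1)/(4B)$ is optimal for $L=1$ and integer $B$, and gave zero-forcing schemes for larger $L$, such as one achieving $2/3$ at $L=2$, $B=1$. To our knowledge, no matching converse has been found for any $L\ge2$.

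The difficulty is that interference alignment becomes useful exactly when $L\ge2$. A converse must cover fractional DoF allocations, as well as assignments in which a message is scattered over non-adjacent transmitters. This leaves the following question: *Once interference comes from both sides, can any combination of message assignment and coding use the backhaul better than zero-forcing does?*

We show that the answer is no for $L=2$ at every load, and for every $L$ once the load is large enough. Our starting point is the converse of Ntranos, Maddah-Ali and Caire [1] for one-shot alignment in the hexagonal uplink. They cut the network into triangles, treat the relative frequencies of the triangle configurations as LP variables, and bound the LP with one dual multiplier. We follow this plan with two changes. Our local constraints are information-theoretic, so they hold for all schemes. Our cuts are also not fixed in advance, because a cooperation cluster can have any size. We place them by rounding the cumulative DoF loss of the scheme under consideration.

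Section II sets up the model. Section III states and proves the result for $L=2$, and Section IV treats general $L$. The proofs of several lemmas are deferred to the appendices.

## II. Cellular Model

We index transmitters and receivers by the integers, and write $[a,b]$ and $(a,b)$ for integer intervals. Receiver $i$ observes

$$Y_i=\sum_{j=i-L}^{i}H_{ij}X_j+\xi_i ,$$

where $\xi_i$ is unit-variance complex Gaussian noise and every transmitter has average power at most $P$. The gains are drawn independently from a continuous distribution, remain constant, and are known to all nodes. Up to a shift of the transmitter labels, $L=1$ and $L=2$ are Wyner's asymmetric and symmetric networks.

Only the users $k\in[1,K]$ have messages, and their messages $W_k$ are independent. Our schemes use only the transmitters in $[1,K]$, while our converses allow all transmitters. The results therefore do not depend on how the two ends of the network are modeled.

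### A. Message Assignment

Message $W_k$ is given to a set $T_k$ of transmitters, and $T_k=\emptyset$ for $k\notin[1,K]$. Each transmitter sends an arbitrary function of the messages it holds. The sets $T_k$ need not be intervals and may depend on the channel gains.

**Definition 1 (Backhaul Load).** The *load* of an assignment is $\frac1K\sum_k|T_k|$. Its *cooperation order* is $\max_k|T_k|$.

**Definition 2 (Holes).** Transmitter $j$ is a *hole* of user $k$ if $j\notin T_k$. It is a *common hole* of a set of users if it is a hole of each of them.

### B. Problem Statement

Let $d_k=\lim_{P\to\infty}R_k(P)/\log P\in[0,1]$ be the DoF of user $k$, with $d_k=0$ outside $[1,K]$. We call $b_k=1-d_k$ the *loss* of user $k$.

Let $\tau_L(B)$ be the limit superior, as $K\to\infty$, of the best achievable $\frac1K\sum_kd_k$ over all assignments of load at most $B$. Let $\tau_L^{\max}(M)$ be the same quantity over all assignments of cooperation order at most $M$.

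Our results are expressed through the piecewise linear function $f_L$ with corner points

$$B_M=\frac{M(M+1)}{2M+L},\qquad f_L(B_M)=\frac{2M}{2M+L},\qquad M=0,1,2,\dots$$

Substituting $M=n-1$ and $M=n$ shows that

$$f_L(B)=1-\frac{L\,(n-B)}{n\,(n+L-1)}\qquad\text{for }B_{n-1}\le B\le B_n. \tag{1}$$

## III. Flexible Backhaul: $L=2$

**Theorem 1 (Achievability).** *For all $L\ge1$ and $B\ge0$, we have $\tau_L(B)\ge f_L(B)$.*

**Theorem 2 (Converse).** *Let $L=2$. For almost all channel gains, every message assignment of load at most $B$ and every coding scheme satisfy*

$$\frac1K\sum_{k=1}^Kd_k\le f_2(B)+\frac2K .$$

*Hence $\tau_2(B)=f_2(B)$ for all $B\ge0$. In particular, $\tau_2(B)=2B/(2B+1)$ whenever $2B$ is an integer.*

**Remark 1.** Theorem 1 follows from the scheme of [8] (see also [9], [10]), and we include its proof for completeness. The contribution is Theorem 2. For example, it shows that $2/3$ is the optimum at $B=1$, the load of a network without cooperation.

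**Remark 2.** All theorems of this paper also hold in the reciprocal uplink, where $T_k$ is the set of base-stations whose received signals are given to the decoder of $W_k$. See Appendix A.

### A. Achievability (Proof of Theorem 1)

A cluster of order $M$ consists of $2M+L$ consecutive users, which we label $[1-M,\,L+M]$. The users $1,\dots,L$ are turned off. For $x=1,\dots,M$, user $1-x$ is served by the transmitters $[1-x,0]$, and user $L+x$ by the transmitters $[1,x]$.

Each of these messages uses $x$ transmitters and reaches exactly $x$ active receivers, its own included. The corresponding $x\times x$ channel matrix is triangular with a nonzero diagonal. The message can therefore be delivered while being nulled at the other $x-1$ active receivers. No signal leaves the cluster.

A cluster thus achieves $2M$ DoF with total load $M(M+1)$, which is the $M$-th corner of $f_L$. Mixing clusters of orders $n-1$ and $n$ gives the segment between two corners, up to $O(1/K)$. ∎

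### B. Converse (Proof of Theorem 2)

We first need two lemmas, valid for every $L$. The first is a form of the outer bound of [7, Theorem 1]. The second applies it under an interlacing condition of the Schoenberg–Whitney type [11].

**Lemma 1.** *Let $\mathcal S$ and $\mathcal A$ be disjoint finite sets of users, and let $T=\bigcup_{k\in\mathcal S}T_k$. If the channel submatrices satisfy $\mathbf H_{\mathcal S,T}=\mathbf \Phi\,\mathbf H_{\mathcal A,T}$ for some matrix $\mathbf\Phi$, then $\sum_{i\in\mathcal S\cup\mathcal A}b_i\ge|\mathcal S|$.*

*Proof.* See Appendix A.

**Lemma 2.** *The following holds for almost all gains. Suppose the users $k_1<\dots<k_r$ have common holes $h_1<\dots<h_{r+L}$ with*

$$h_i+L\le k_i\le h_{i+L},\qquad i=1,\dots,r .$$

*Then the total loss on $[h_1+L,\,h_{r+L}]$ is at least $r$.*

*Proof.* See Appendix B.

These constraints involve $K$ real variables and $K$ unknown sets, so we cannot optimize over them directly. We proceed in four steps:

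- We round the losses to a set of *marked* users, and show that the constraints of Lemma 2 survive the rounding.
- We attach the unmarked users to neighboring marks. This decomposes the network into local configurations, one for each mark.
- We bound a linear combination of users and load on every local configuration.
- We use this bound as a dual certificate for the LP over the frequencies of the configurations.

#### 1) Marking the Users

Define $F$ on the integers by $F(0)=0$ and $F(i)-F(i-1)=b_i$. We *mark* user $i$ if $\lfloor F(i)\rfloor>\lfloor F(i-1)\rfloor$. Since $0\le b_i\le1$, the marks have three properties:

- Every user outside $[1,K]$ is marked.
- At most $\sum_{k=1}^Kb_k$ users in $[1,K]$ are marked.
- For each integer $r$, an interval with total loss at least $r$ contains at least $r$ marks.

By the last property, the interval in Lemma 2 contains at least $r$ marks.

If $z<z_+$ are consecutive marks, we call $(z,z_+)$ a *gap* of length $g=z_+-z$. It contains $g-1$ users.

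**Lemma 3.** *A user $k$ in the gap $(z,z_+)$ satisfies at least one of the following:*

1. $T_k\supseteq[z+1-L,\,k-L]$;
2. $T_k\supseteq[k,\,z_+-1]$;
3. $|T_k|\ge g-1$.

*Proof.* Suppose all three fail. The interval $[z+1-L,\,z_+-1]$ has $g+L-1$ elements, so it contains at least $L+1$ holes of $k$. We can choose $L+1$ of them with $h_1\le k-L$ and $h_{L+1}\ge k$. Lemma 2 with $r=1$ then puts a mark inside the gap, a contradiction. ∎

We *attach* $k$ to $z$ in the first case, and otherwise to $z_+$ in the second case. In the remaining case we say that $k$ *bridges* the gap. A user attached to a mark at distance $x$ has $|T_k|\ge x$.

#### 2) Decomposing the Network into Local Configurations

Now let $L=2$, and choose $n$ with $B_{n-1}\le B\le B_n$. If $n=1$, then $f_2(B)=B$, and the theorem follows from $d_k\le|T_k|$. We may thus assume $n\ge2$.

For the rest of this section we increase all transmitter labels by one, so that transmitter $j$ is heard by receivers $j-1$, $j$ and $j+1$. A user $k$ attached to $z$ then has $T_k\supseteq[z,k-1]$ if $k>z$, and $T_k\supseteq[k+1,z]$ if $k<z$. Lemma 2 with $r=2$ becomes the following statement.

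> **(P)** If users $k<l$ have common holes $h_1<h_2<h_3<h_4$ with $h_1<k<h_3$ and $h_2<l<h_4$, then $(h_1,h_4)$ contains at least two marks.

For a gap of length $g$ and a user $k$ in it, set

$$\gamma=\min\Big\{\frac{g-1}2,\;n-1\Big\},\qquad e_k=\gamma+1-|T_k| .$$

Whichever term attains the minimum, we have

$$\sum_{k\in\text{gap}}(n-|T_k|)=2\gamma(n-1-\gamma)+\sum_{k\in\text{gap}}e_k. \tag{2}$$

A bridging user has $e_k\le(3-g)/2$. This is at most $0$ unless $g=2$, in which case it is at most $1/2$.

Fix a mark $z$ with neighboring marks $z_-<z<z_+$. Let $(g',\gamma')$ belong to the gap on its left and $(g,\gamma)$ to the gap on its right. Let $\beta_z$ be $1/4$ times the number of these two gaps that have length $2$. We define the *charge* of $z$ as

$$Q_z=n-|T_z|+\gamma(n-1-\gamma)+\gamma'(n-1-\gamma')+\sum_{k\text{ attached to }z}e_k+\beta_z .$$

Summing (2) over all gaps, with $z$ ranging over the marks in $[0,K+1]$, gives

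$$\sum_zQ_z\ \ge\ n(K+2)-\sum_k|T_k|. \tag{3}$$

A single user only has to reach its own mark. The next lemma shows that two users attached to the same mark must together pay for more. Define the nominal loads

$$c_{z+x}=\min\{x+\gamma',\,\gamma+1\},\qquad c_{z-x}=\min\{x+\gamma,\,\gamma'+1\},\qquad x\ge1 .$$

**Lemma 4.** *Any two users $k<l$ attached to $z$ satisfy $|T_k|+|T_l|\ge c_k+c_l$.*

*Proof.* The interval $(z_-,z_+)$ contains only one mark.

First let $k=z+x$ and $l=z+x'$ with $1\le x<x'$. By (P), one of the intervals $[z_-,z-1]$ and $[l,z_+]$ contains at most one common hole of $k$ and $l$. Both intervals are disjoint from the transmitters that attachment already requires. Hence

$$|T_k|+|T_l|\ge x+x'+\min\{g'-1,\;g-x'\}\ge\min\{x+x'+2\gamma',\;2\gamma+2\}\ge c_k+c_l .$$

The case of two users on the left of $z$ is symmetric.

Now let $k=z-x'$ and $l=z+x$ with $x,x'\ge1$. By (P), one of $[z_-,k]$ and $[l,z_+]$ contains at most one common hole. Hence

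$$|T_k|+|T_l|\ge x+x'+\min\{g'-x',\;g-x\}=\min\{x+g',\;x'+g\}.$$

Finally, $x+g'\ge(x+\gamma')+(\gamma'+1)\ge c_l+c_k$, and likewise $x'+g\ge c_k+c_l$. ∎

#### 3) Bounding the Charge

**Lemma 5.** *Every mark satisfies $Q_z\le n(n+1)/2$.*

*Proof.* Write $\sigma=\gamma+\gamma'$, $\Delta=|\gamma-\gamma'|$ and $\mu=\min\{\gamma,\gamma'\}$. All three are multiples of $1/2$. With $D=n(n-1)/2$, we must show that $Q_z-n\le D$. We will use

$$\gamma(n-1-\gamma)+\gamma'(n-1-\gamma')=\sigma(n-1)-\frac{\sigma^2+\Delta^2}2$$

and the function

$$\varphi(\sigma)=\sigma\Big(n-\frac12\Big)-\frac{\sigma^2}2=D+\frac18-\frac12\Big(\sigma-n+\frac12\Big)^2 .$$

*Case 1: $\mu=0$, or the number of attached users is not one.* We claim that $\sum|T_k|\ge\sum c_k$, where both sums run over the attached users.

- If $\mu=0$, one gap is empty, and $c_k\le|k-z|\le|T_k|$ for every attached user.
- If no user is attached, there is nothing to prove.
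- If at least two users are attached, we add Lemma 4 over all pairs.

Attached users on the same side have distinct distances from $z$, so

$$\sum e_k\le\sum_{x\ge1}(\Delta+1-x)^+=\frac{\Delta(\Delta+1)}2+\frac\chi8 ,$$

where $\chi=0$ if $\sigma$ is an integer and $\chi=1$ otherwise. Since $\Delta=\sigma-2\mu$, it follows that

$$Q_z-n\le\varphi(\sigma)+\frac\chi8-\mu+\beta_z .$$

The right side is at most $D$ in each of the three possible situations:

- If $\chi=0$, then $\varphi(\sigma)\le D$. Also $\beta_z\le\mu$, because $\beta_z=0$ when $\mu=0$ and $\beta_z\le1/2$ always.
- If $\chi=1$, then $\gamma\ne\gamma'$, so $\beta_z\le1/4$. When $\mu\ge1/2$, the right side is at most $D+\frac14-\frac12+\frac14=D$.
- If $\chi=1$ and $\mu=0$, then $\sigma\le n-\frac32$. So $\varphi(\sigma)+\frac18\le D-\frac14$, which absorbs $\beta_z$.

*Case 2: $\mu>0$ and exactly one user $k$ is attached.* We claim that $|T_k|+|T_z|\ge2$. Otherwise $T_z=\emptyset$, $T_k=\{z\}$ and $k=z\pm1$. Let $i$ be the other neighbor of $z$. Then $b_z=1$, and Lemma 1 with $\mathcal S=\{k\}$ and $\mathcal A=\{i\}$ gives $b_k+b_i\ge1$. So $[z-1,z+1]$ contains two marks, which contradicts $\mu>0$.

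By the claim, $e_k-|T_z|\le\max\{\gamma,\gamma'\}-1=(\sigma+\Delta)/2-1$. Therefore

$$Q_z-n\le\varphi(\sigma)+\frac{\Delta(1-\Delta)}2-1+\beta_z\le D+\frac18+\frac18-1+\frac12<D .\qquad∎$$

#### 4) Solving the Linear Program

Give each mark $z\in[0,K+1]$ the user share $u_z=(g+g')/2$ and the load share $\lambda_z=nu_z-Q_z$. Then $\sum_zu_z=K+2$, and (3) gives $\sum_z\lambda_z\le BK$.

Call the pair $c=(u_c,\lambda_c)$ the configuration of the mark. Let $x_c$ be the number of marks with configuration $c$, divided by $K+2$. These frequencies are feasible for the program

$$\text{minimize }\sum_cx_c\qquad\text{subject to }\quad\sum_cu_cx_c=1,\quad\sum_c\lambda_cx_c\le B,\quad x_c\ge0 .$$

Lemma 5 states that $nu_c-\lambda_c\le n(n+1)/2$ for every configuration, which is a dual feasibility condition. Multiplying by $x_c$ and summing, we obtain

$$\sum_cx_c\ge\frac{2(n-B)}{n(n+1)}=1-f_2(B).$$

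There are at most $\sum_{k=1}^Kb_k+2$ marks in $[0,K+1]$. Hence $\sum_{k=1}^Kb_k\ge K(1-f_2(B))-2$, which proves Theorem 2. ∎

## IV. Networks with Longer Interference Range

**Theorem 3.** *For every $L$ there is a finite $B^*(L)$ such that $\tau_L(B)=f_L(B)$ for all $B\ge B^*(L)$.*

**Theorem 4.** *For every $L$, as $M\to\infty$,*

$$1-\tau_L^{\max}(M)=(1+o(1))\,\frac{L}{2M}.$$

**Remark 3.** A threshold in Theorem 3 cannot be avoided in general. For example, $f_7(1)=19/40$, whereas interference alignment achieves $1/2$ at load one [3], [4].

### A. Converse under an Average Load (Proof of Theorem 3)

We return to the transmitter labels of Section II and keep the marks of Section III-B. The local configurations will now be groups of marks. In each group we bound the total *saving* $\sum(n-|T_k|)$ of the users. Throughout, $n$ is an integer that is sufficiently large in terms of $L$ and a constant $\varepsilon\in(0,1/4]$.

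#### 1) Decomposing the Network into Blocks

Let $w=\lfloor3n/2\rfloor$. Split the marks in $[1,K]$ into *blocks* by cutting at every gap that contains more than $w$ users.

Call a user $k$ *cheap* if it is unmarked, $|T_k|<n$, and $2Ln<k\le K-2Ln$. A cheap user that lies between two marks of one block *belongs* to that block. Any other cheap user lies in a gap with more than $w$ users, which it cannot bridge. By Lemma 3, it is attached to the first or last mark of some block, at distance less than $n$, and it belongs to that block.

Fix a block with marks $y_1<\dots<y_m$. For a user $k$ that belongs to it, let $\ell(k)$ be the smallest number of unmarked users in an interval that contains $k$ and at least $L$ marks of the block. If $m<L$, set $\ell(k)=\infty$.

We will show that $\ell(k)$ is nearly a lower bound on $|T_k|$. The tool is a double counting argument in the manner of Kővári, Sós and Turán [12].

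**Lemma 6.** *Let the interval $(y,y')$ contain fewer than $L$ marks, let $U,V\subseteq[y+1-L,\,y'-1]$, and let $0<\rho\le1$. Consider the users $k$ that have both*

- *at least $\max\{L,\rho|U|\}$ holes in $U$ that are smaller than $k$, and*
- *at least $\max\{L,\rho|V|\}$ holes in $V$ that are at least $k$.*

*There are at most $C(\rho)=(L-1)(L/\rho)^{2L}$ such users.*

*Proof.* See Appendix C.

**Lemma 7.** *Let $C=C(\varepsilon/2L)$. All but at most $2Cm$ of the users that belong to the block satisfy $\ell(k)\le|T_k|+2\varepsilon n$.*

*Proof.* See Appendix D.

#### 2) Bounding the Saving of a Block

Let $N(t)$ be the number of users that belong to the block and have $\ell(k)\le t$. Call an interval a *$t$-interval* if it contains at least $L$ marks of the block and at most $t$ unmarked users. Let $m_t$ be the number of marks of the block that lie in some $t$-interval.

Cover the users counted by $N(t)$ with a minimal family of $t$-intervals. By minimality, no point lies in three of them, so the family has at most $2m_t/L$ members. Therefore

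$$N(t)\le\frac{2t\,m_t}{L}\le\frac{2t\,m}{L}. \tag{4}$$

We now fix the constants

$$\delta=\frac1{32(L+1)},\qquad\eta=\frac1{24L(L+1)},\qquad\varepsilon=\frac{\eta\delta^2}{10}.$$

Call the block *tight* if $m=L$ and at most $\delta n$ unmarked users lie between $y_1$ and $y_L$. Tight blocks resemble the idle users of Section III-A and need an exact count. Every other block falls short of (4) by a constant factor.

**Lemma 8.** *If the block is not tight, then*

$$\int_0^{(1+2\varepsilon)n}N(t)\,dt\le\Big(1-\frac{\eta\delta^2}2\Big)\frac{n^2m}{L}.$$

*Proof.* See Appendix E.

**Lemma 9.** *If the block is tight, the users that belong to it have total saving at most $n(n-1)$.*

*Proof.* See Appendix F.

Consider a block that is not tight. Each exception in Lemma 7 saves at most $n$, and each other user saves at most $((1+2\varepsilon)n-\ell(k))^+$. Summed over the users of the block, the latter quantity is the integral in Lemma 8. The total saving is thus at most

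$$\Big(1-\frac{\eta\delta^2}2\Big)\frac{n^2m}L+2Cmn\ \le\ \frac mL\,n(n-1)$$

for large $n$. By Lemma 9, the final bound also holds for tight blocks.

#### 3) Summing over the Blocks

Each marked user saves at most $n$, and so does each of the at most $4Ln$ users near the two ends. The remaining users that are not cheap save at most $0$. Hence there is an $n_0(L)$ such that, for all $n\ge n_0(L)$,

$$K(n-B)\le\sum_{k=1}^K(n-|T_k|)\le\Big(n+\frac{n(n-1)}L\Big)\sum_{k=1}^Kb_k+4Ln^2 .$$

Let $K\to\infty$ and compare with (1). This gives $\tau_L(B)\le f_L(B)$ on $[B_{n-1},B_n]$ for every $n\ge n_0(L)$. Together with Theorem 1, this proves Theorem 3. ∎

### B. Converse under a Maximum Load (Proof of Theorem 4)

Clusters of order $M$ show that $1-\tau_L^{\max}(M)\le L/(2M+L)$.

For the converse, fix any $\varepsilon\in(0,1/4]$ and let $n=M+1$ be large. Every unmarked user away from the two ends is cheap. By Lemma 7 and (4), a block with $m$ marks has at most $2Cm+2(1+2\varepsilon)nm/L$ users that belong to it. Adding over the blocks and counting the marks themselves, we get

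$$K-4Ln\le\Big(1+2C+\frac{2(1+2\varepsilon)n}L\Big)\sum_{k=1}^Kb_k .$$

The constant $C$ depends only on $L$ and $\varepsilon$. Letting $K\to\infty$, then $M\to\infty$, and finally $\varepsilon\to0$ completes the proof. ∎

## V. Conclusions

We have characterized the DoF per user of Wyner's symmetric network under an average backhaul constraint, for all loads, message assignments and coding schemes. One-shot zero-forcing in isolated clusters is optimal, so neither interference alignment nor scattered assignments offer any gain. The same holds for every interference range once the load is large enough.

The proofs show that the local-configuration method of [1] can give exact information-theoretic converses. What makes this possible here is that the main constraints concern intervals of users, so the losses can be rounded without violating them.

Two questions remain open. For $L\ge3$, we do not determine $\tau_L(B)$ at loads below $B^*(L)$, and the threshold given by our proof is large. For $L\ge2$, we determine only the leading term of $1-\tau_L^{\max}(M)$, and not its exact value.

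## Appendix A: Proof of Lemma 1

Let $\nu$ be the blocklength, and let $W_0$ collect the messages outside $\mathcal S\cup\mathcal A$. By Fano's inequality and the independence of the messages,

$$\nu\sum_{k\in\mathcal A}R_k\le I(W_{\mathcal A};Y^\nu_{\mathcal A}\mid W_0)+o(\nu),$$

$$\nu\sum_{k\in\mathcal S}R_k\le I(W_{\mathcal S};Y^\nu_{\mathcal A}\mid W_0,W_{\mathcal A})+I(W_{\mathcal S};Y^\nu_{\mathcal S}\mid Y^\nu_{\mathcal A},W_0,W_{\mathcal A})+o(\nu).$$

Given $W_0$ and $W_{\mathcal A}$, every transmit signal outside $T$ is known. So $Y_{\mathcal S}-\mathbf\Phi Y_{\mathcal A}$ equals a known term plus $\xi_{\mathcal S}-\mathbf\Phi\xi_{\mathcal A}$. The last mutual information is therefore at most $\nu\log\det(\mathbf I+\mathbf\Phi\mathbf\Phi^{\rm H})$, which does not depend on $P$.

The other two mutual informations add up to $I(W_{\mathcal S},W_{\mathcal A};Y^\nu_{\mathcal A}\mid W_0)$, which is at most $\nu(|\mathcal A|\log P+O(1))$. Hence $\sum_{i\in\mathcal S\cup\mathcal A}d_i\le|\mathcal A|$, which is equivalent to the claim. ∎

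*The uplink.* Here user $i$ transmits $X_i$, and base-station $j$ observes $\sum_iH_{ij}X_i$ in noise. Let $V=X_{\mathcal A}+\mathbf\Phi^{\rm T}X_{\mathcal S}$, and let $\tilde V$ be $V$ plus independent unit-variance noise.

Given $W_0$, the observations in $T$ are a noisy affine function of $V$. Given $W_0$ and $W_{\mathcal S}$, so are all observations. As above, up to $O(\nu)$ terms that do not depend on $P$,

$$\nu\sum_{k\in\mathcal S}R_k\le I(W_{\mathcal S};\tilde V^\nu\mid W_0),\qquad \nu\sum_{k\in\mathcal A}R_k\le I(W_{\mathcal A};\tilde V^\nu\mid W_0,W_{\mathcal S}).$$

Since $V$ has $|\mathcal A|$ entries, adding these gives Lemma 1. Our converses use the channel only through this lemma and the bound $d_k\le\min\{1,|T_k|\}$. Theorem 1 carries over by using the beamformers as receive filters.

## Appendix B: Proof of Lemma 2

Let $I=[h_1+L,\,h_{r+L}]$, $\mathcal S=\{k_1,\dots,k_r\}\subseteq I$ and $\mathcal A=I\setminus\mathcal S$. Let $\mathcal C=[h_1,h_{r+L}]\setminus\{h_1,\dots,h_{r+L}\}$, so that $|\mathcal C|=|\mathcal A|$.

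Suppose $a$ is the $p$-th smallest element of $\mathcal A$, and let $\kappa$ be the number of $k_i$ below $a$. Then $p=a-h_1-L+1-\kappa$. We locate the $p$-th smallest element of $\mathcal C$:

- Since $k_i\le h_{i+L}$, at most $L+\kappa$ of the holes are $\le a$. So at least $p$ elements of $\mathcal C$ are $\le a$.
- Since $h_i\le k_i-L$, at least $\kappa$ of the holes are $\le a-L-1$. So at most $p-1$ elements of $\mathcal C$ are $\le a-L-1$.

The $p$-th smallest element of $\mathcal C$ therefore lies in $[a-L,a]$ and is heard by receiver $a$. It follows that $\det\mathbf H_{\mathcal A,\mathcal C}$ is a nonzero polynomial in the gains. There are countably many such polynomials, so almost surely none of them vanishes.

Let $T=\bigcup_iT_{k_i}$. Every transmitter of $T$ that is heard in $I$ lies in $\mathcal C$. Lemma 1 now applies with $\mathbf\Phi=\mathbf H_{\mathcal S,\mathcal C}\mathbf H_{\mathcal A,\mathcal C}^{-1}$. ∎

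## Appendix C: Proof of Lemma 6

Consider the pairs formed by an $L$-subset of $U$ and an $L$-subset of $V$. There are at most $(|U||V|)^L$ of them. Say that user $k$ *owns* a pair if both subsets consist of holes of $k$, the first lies below $k$, and the second lies at or above $k$.

Since $\binom aL\ge(a/L)^L$ for $a\ge L$, each user in the lemma owns at least $(\rho/L)^{2L}(|U||V|)^L$ pairs. If there were more than $C(\rho)$ such users, some pair would be owned by $L$ users $k_1<\dots<k_L$.

Their common holes would satisfy $h_1<\dots<h_L<k_1$ and $k_L\le h_{L+1}<\dots<h_{2L}$. This implies $h_i+L\le k_i\le h_{i+L}$ for all $i$. Lemma 2 would then give $L$ marks in $[h_1+L,\,h_{2L}]\subseteq(y,y')$, a contradiction. ∎

## Appendix D: Proof of Lemma 7

Set $y_0=y_1-w-1$ and $y_{m+1}=y_m+w+1$. Let $k$ belong to the block, with $y_j<k<y_{j+1}$. We say that $k$ *reaches* $y_i$ in either of two cases:

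- $i\le j$, and $k$ has fewer than $\varepsilon n$ holes in $[y_i+1-L,\,k-1]$;
- $i>j$, and $k$ has fewer than $\varepsilon n$ holes in $[k,\,y_i-1]$.

The user does not reach $y_0$. If it did, $T_k$ would miss fewer than $\varepsilon n$ elements of $[y_0+1-L,\,y_1-1]$; when $j=0$, this also uses the attachment of $k$ to $y_1$. That would give $|T_k|>w-\varepsilon n\ge n$.

Similarly, $k$ does not reach $y_{m+1}$. When $j<m$, the interval $[k,\,y_{m+1}-1]$ has more than $w$ elements. When $j=m$, it does so together with the disjoint segment $[y_m+1-L,\,k-L]\subseteq T_k$.

Let $p$ be the smallest index in $[1,j]$ such that $k$ reaches $y_p$, or $p=j+1$ if there is none. Let $q$ be the largest such index in $[j+1,m]$, or $q=j$ if there is none.

Suppose first that $q-p+1\ge L$. The smallest interval containing $k,y_p,\dots,y_q$ has at least $L$ marks of the block. Hence

$$\ell(k)\le(k-y_p)^++(y_q-k)^+\le|T_k|+2\varepsilon n .$$

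Suppose instead that $q-p+1<L$. Put $i=p-1$ and $i'=\min\{i+L,\,m+1\}>q$. Then $k$ lies in $(y_i,y_{i'})$ and reaches neither endpoint. This interval has length at most $2Ln$ and contains a cheap user, so it lies in $[1,K]$ and contains fewer than $L$ marks.

Apply Lemma 6 with $U=V=[y_i+1-L,\,y_{i'}-1]$ and $\rho=\varepsilon/2L$. This is permitted because $|U|\le2Ln$ and $\varepsilon n\ge L$. For each $i\in[0,m]$ we get at most $C$ such users, and so at most $C(m+1)\le2Cm$ in total. ∎

## Appendix E: Proof of Lemma 8

By (4), the integral is at most $(1+2\varepsilon)^2n^2m/L\le(1+\eta\delta^2/2)\,n^2m/L$. It suffices to improve this bound by $\eta\delta^2n^2m/L$.

If $m_{\delta n}\le(1-\eta)m$, the first inequality in (4) gives exactly this improvement over the range $0\le t\le\delta n$.

Now suppose $m_{\delta n}>(1-\eta)m$. Then $m\ge L$, and in fact $m\ge L+1$ because the block is not tight. Call a gap of the block *narrow* if both of its endpoints lie in one $\delta n$-interval. By (4), the narrow gaps contain at most $N(\delta n)\le2\delta nm/L$ users that belong to the block.

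The other gaps of the block split its marks into groups. Each group either has at least $L$ marks or is a single mark lying in no $\delta n$-interval. So there are at most $m/L+\eta m-1$ such gaps, each with at most $3n/2$ users. At most $2t$ users outside $[y_1,y_m]$ have $\ell(k)\le t$. Altogether,

$$N(t)\le2t+\frac{2\delta nm}L+\frac{3n}2\Big(\frac mL+\eta m-1\Big).$$

Since $m\ge L+1$, we have $m/L-1\ge m/(L(L+1))$. For $7n/8\le t\le n$, it follows that

$$\frac{2tm}L-N(t)\ge\Big(2t-\frac{3n}2\Big)\Big(\frac mL-1\Big)-\Big(2\delta+\frac{3\eta L}2\Big)\frac{nm}L\ge\frac{nm}{8L(L+1)} .$$

Integrating over this range gives an improvement of $n^2m/(64L(L+1))$, which exceeds $\eta\delta^2n^2m/L$. ∎

## Appendix F: Proof of Lemma 9

Let $s\le\delta n$ be the number of unmarked users between $y_1$ and $y_L$. Together they save at most $sn$.

A user $k=y_L+x$ with $x\ge1$ that belongs to the block has $x<n$ and $T_k\supseteq[y_L+1-L,\,k-L]$. It therefore saves at most $n-x$, and the same holds on the left of $y_1$. If $s=0$, the total saving is at most $2\sum_{x=1}^{n-1}(n-x)=n(n-1)$.

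Now let $s\ge1$, and put $u=2s/3$. Call the user $k=y_L+x$ *short* if $|T_k|<x+u$. A short user has fewer than $u$ transmitters outside its attachment segment. That segment is disjoint from both

$$U=[y_1+1-L,\;y_L-L]\qquad\text{and}\qquad V=[y_L+n,\;y_L+w].$$

Here $|U|=s+L-1$ and $|V|\ge n/2$. A short user thus has more than $s/3+L-1$ holes in $U$, and so at least $\max\{L,|U|/3\}$ of them. For large $n$, it also has at least $\max\{L,|V|/3\}$ holes in $V$.

If a short user exists, the interval $(y_1,\,y_L+w+1)$ contains a cheap user and has length at most $2Ln$. It then lies in $[1,K]$ and contains exactly $L-1$ marks. By Lemma 6, there are at most $C'=C(1/3)$ short users. The saving on the right of the block is therefore at most

$$\sum_{x\ge1}(n-x-u)^++uC'\le\frac{n(n-1)}2-u\,(n-u-1-C').$$

Reflecting the network gives the same bound on the left. The total saving is at most

$$n(n-1)+sn-\frac{4s}3\,(n-u-1-C').$$

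Since $u\le\delta n\le n/64$, this is at most $n(n-1)$ for large $n$. ∎
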